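# Fast Relative Entropy Coding for General Distributions, and Its Square-Root Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

A relative entropy coding (REC) algorithm communicates an exact sample from a target $Q$, given a proposal $P$, in about $\mathrm{KL}[Q\|P]$ bits. General-purpose algorithms have logarithmic redundancy but take exponential time, while known fast algorithms rely on low dimension, unimodality or product structure. We show that no such structure is needed when one-dimensional conditional marginals can be evaluated. We introduce pinned polar (PP) coding, which is exact for every pair $Q,P$ on $n$ coordinates over a fixed alphabet, with arbitrary dependence in both. We prove that it takes $O(n\log^2 n)$ expected steps and has expected codelength $\mathrm{KL}[Q\|P]+O(n^{3/4+\varepsilon})$. The result extends to continuous distributions, including correlated Gaussians. We then prove that a power of $n$ is unavoidable: every REC algorithm that makes $T$ queries has redundancy $\Omega(\sqrt{n/\log T})$ on some target, whatever its code and its computing power. A second algorithm matches this bound up to a factor $\log n$. Hence the optimal redundancy with polynomially many queries is $\widetilde\Theta(\sqrt n)$, and logarithmic redundancy requires $2^{\Omega(n/\log^2 n)}$ queries.

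## 1 Introduction

Many learned compressors describe a datum by a random latent variable. The sender knows a target distribution $Q$ for this variable, both parties know a proposal $P$, and the receiver should obtain a sample from $Q$. Relative entropy coding (REC), also called channel simulation, does this in about $K=\mathrm{KL}[Q\|P]$ bits. It has been used to compress network weights (Havasi et al., 2019), image latents (Flamich et al., 2020) and diffusion trajectories (Theis et al., 2022).

The obstacle is computation. General-purpose algorithms exceed $K$ by only $O(\log(K+2))$ bits (Harsha et al., 2007; Li & El Gamal, 2018), but they inspect exponentially many candidates. With A\* coding, Flamich et al. (2022) showed that this can be avoided on the real line when $dQ/dP$ is unimodal. In $n$ dimensions, however, a one-dimensional coder pays its overhead $n$ times. Polar codes make the overhead $o(n)$ for certain product channels (Sriramu et al., 2024; Ozyilkan et al., 2026; Rowan et al., 2026). Which distributions admit fast coding remains a central question of the field (Flamich & Gündüz, 2026).

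In this work we show that the answer need not involve the shape of $Q$ or $P$. It is enough to be able to compute the law of one coordinate given any set of the others. Such access is available for Gaussians, hidden Markov models, graphical models of bounded treewidth and determinantal point processes, and any-order autoregressive models are trained to provide it. With this access, and a fixed alphabet, near-linear time suffices for
$$\mathbb E|C|\le \mathrm{KL}[Q\|P]+O(n^{3/4+\varepsilon}). \tag{1}$$

One might hope that a better code would reduce the last term of (1) to $O(\log n)$, which is what unbounded search achieves. We prove that no code does, and we determine the trade-off between queries and redundancy up to a logarithmic factor.

We make the following contributions.

- We introduce PP coding, an exact near-linear-time REC algorithm for dependent targets and proposals, discrete or continuous. Its guarantee holds for each target separately (Theorem 1).
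- We prove an unconditional lower bound of $\Omega(\sqrt{n/\log T})$ on the redundancy of all algorithms with $T$ queries. It holds even if the target is a product of blocks and the encoder may ask arbitrary questions about each block (Theorem 2).
- We match the lower bound, up to a factor $\log n$, for all $T$ from polynomial to exponential (Theorem 3).

The matching algorithm is efficient in queries but not in time. For polynomial *time*, our results place the optimal exponent of the redundancy in $[1/2,3/4]$ and do not determine it.

## 2 Background

Logarithms are in base two, $h$ is the binary entropy function, and $x_+=\max\{x,0\}$.

**Relative entropy coding:** We use the one-shot formulation, in which there is no prior on the target.

**Definition 1 (REC algorithm and redundancy).** *Both parties know $P$ and share randomness $S$ independent of $Q$. The encoder has access to $Q$ and to private randomness. It outputs a codeword $C$ from a prefix-free set determined by $S$. The decoder maps $(C,S)$ to a variable $Y$ whose law is exactly $Q$. The redundancy on $(Q,P)$ is $\mathbb E|C|-\mathrm{KL}[Q\|P]$.*

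We always assume that $\mathrm{KL}[Q\|P]<\infty$. An operation on real numbers, or reading a private or shared uniform variable, counts as one step.

**Access to the distributions:** Some form of access must be assumed, since REC is at least as hard as sampling from $Q$ (Agustsson & Theis, 2020). We work on $[0,1]^n$. For $J\subset[n]$ and $i\notin J$, let $Q_i(\cdot\mid y_J)$ be the conditional law of coordinate $i$ given the coordinates in $J$. Define $P_i(\cdot\mid y_J)$ likewise.

**Definition 2 (Marginal access).** *A call to the oracle of $P$ evaluates the CDF of $P_i(\cdot\mid y_J)$ at a point. A call to the oracle of $Q$ evaluates the CDF or density of $Q_i(\cdot\mid y_J)$ at a point, returns the supremum of this density over an interval, or draws a sample from it. Each call counts as one step. Over a finite alphabet, a call returns the vector of conditional probabilities.*

These are one-dimensional operations of the kind used by A\* coding.

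**Regularity:** Let $V(f)$ be the total variation of a function $f$ on $[0,1]$.

**Assumption 1.** *$Q$ has a density, and its conditional densities $q_i$ satisfy $\mathbb E_{Y\sim Q}[1+V(q_i(\cdot\mid Y_J))]\le\Lambda$ for all $i$ and $J$, where $\Lambda$ is known to both parties.*

Our bounds depend only on $\log\Lambda$. For an alphabet of size $q$, identify the symbols with intervals of length $1/q$. This preserves the divergence, and every target then satisfies Assumption 1 with $\Lambda=2q+1$.

## 3 Pinned Polar Coding

PP coding visits the coordinates in random order, one block at a time. It sends a draft of each block in which the coordinates are independent, and then repairs the draft. We begin with the tool used to send drafts.

**Coding independent bits:** Suppose the target is $\bigotimes_{i\le b}\mathrm{Ber}(p_i)$, the proposal is uniform, and the decoder knows nothing about the $p_i$. Two cases are easy. Nearly deterministic bits can be sent as they are, and nearly fair bits can be read from $S$. Algorithm 1 reduces every target to these cases. It uses a large constant $\ell$, and we pad with fair bits so that $b$ is a power of $\ell$.

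> **Algorithm 1 (bit coder).** Let $\eta=\frac1b\sum_i\min\{p_i,1-p_i\}$ and $\tau=\frac1b\sum_i|1-2p_i|$. The encoder uses two bits to announce the first case that applies.
>
> 1. **Raw** ($b\eta\le1$). Sample the bits privately and send them.
> 2. **Free** ($b\tau\le1$). Read $b$ fair bits from $S$. If bit $i$ shows its less likely value, flip it with probability $|1-2p_i|$. Send the list of flipped positions.
> 3. **Split.** Use $S$ to draw a uniformly random partition of the positions into ordered groups of size $\ell$, and a uniformly random invertible $A\in\mathbb F_2^{\ell\times\ell}$. Let $U^g$ denote the unsampled bits of group $g$, and let $W^g=AU^g$. For $j=1,\dots,\ell$, compute the $b/\ell$ probabilities $\Pr[W^g_j=1\mid W^g_{<j}]$ by enumeration, and call Algorithm 1 on them to produce $(W^g_j)_g$. Output $U^g=A^{-1}W^g$.

**Lemma 1 (Codelength of the bit coder).** *For every $\varepsilon>0$ there is an $\ell$ such that, for all $p_1,\dots,p_b$, Algorithm 1 is exact, takes $O_\varepsilon(b\log(2b))$ steps, and has expected codelength at most*
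$$\sum_i(1-h(p_i))+O_\varepsilon(b^{1/2+\varepsilon}).$$

*Proof.* See Appendix A. ∎

**Drafting and correcting:** Let $n\ge2$ and $b=\lceil\sqrt n\rceil$. Let $N$ be the least power of two with $N\ge n\Lambda$, and let $L=\log N+\lceil\log 2n\rceil$. Divide $[0,1]$ into equal cells $I_1,\dots,I_N$. For a permutation $\pi$, write $Q^i_k=Q_i(\cdot\mid Y_{\pi_1},\dots,Y_{\pi_k})$, and define $P^i_k$ likewise.

> **Algorithm 2 (PP coding).** Use $S$ to draw a uniform permutation $\pi$ and a uniform offset $s\in\{0,\dots,b-1\}$. Send the first $s$ coordinates in the order $\pi$ by the correction step below, with $g=0$ so that every coordinate is corrected. Then, for $k=s,s+b,\dots$ below $n$, process the block of positions $k<t\le\min\{k+b,n\}$.
>
> **Draft.** For each coordinate $i$ of the block, set
> $$\beta_c=c+\big\lfloor(2^L-N)\,P^i_k(I_1\cup\dots\cup I_c)\big\rfloor,\qquad c=0,\dots,N.$$
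> Cell $c$ owns the $L$-bit labels $\beta_{c-1},\dots,\beta_c-1$. The target law of the label of $i$ picks $c$ with probability $Q^i_k(I_c)$ and then a uniform label owned by $c$. Send independent labels for the whole block by $L$ calls to Algorithm 1, most significant bits first. The draft $X_i$ is a uniform point, read from $S$, in the cell that owns the label. Its density $g$ is the cell-wise average of the density of $Q^i_k$.
>
> **Correct.** Visit the positions $t$ in order. Let $i=\pi_t$, and let $f$ be the density of $Q^i_{t-1}$. With probability $\min\{1,f(X_i)/g(X_i)\}$, set $Y_i=X_i$ and send nothing. Otherwise, privately draw a point with density proportional to $(f-g)_+$, and let $I_c$ be its cell. Scan uniform points $x\in I_c$ from $S$, accepting each with probability $(f-g)_+(x)/\sup_{I_c}f$. The first accepted point is $Y_i$. Send $t$, $c$ and the index of this point.

The decoder calls only the oracle of $P$. The random order ensures that few drafts need correcting. The random offset ensures that freezing $P$ at the start of each block costs nothing on average, even when $Q$ is concentrated on points that are atypical for $P$.

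**Theorem 1 (Codelength and runtime of PP coding).** *Let $\varepsilon>0$, let $Q$ satisfy Assumption 1, and let $P$ be arbitrary. Under marginal access, PP coding outputs an exact sample from $Q$, takes $O_\varepsilon(n\log^2(n\Lambda))$ expected steps, and satisfies*
$$\mathbb E|C|\le\mathrm{KL}[Q\|P]+O_\varepsilon\big(n^{3/4+\varepsilon}\log^{3/2}(n\Lambda)\big).$$

*Proof.* See Appendix B. ∎

**Corollary 1.**

1. *For all $Q,P$ over an alphabet of size $q$, PP coding has redundancy $O_\varepsilon(n^{3/4+\varepsilon}\log^{3/2}(nq))$ and takes $O_\varepsilon(nq\log^2(nq))$ expected steps.*
2. *Let $P$ be a nondegenerate Gaussian and $Q=\mathcal N(\mu,\Sigma)$. Suppose that $\|\mu\|_\infty$, $\|\Sigma\|$ and $\|\Sigma^{-1}\|$ are polynomially bounded in $n$. Then the redundancy is $O_\varepsilon(n^{3/4+\varepsilon})$, and the expected time is polynomial if elementary functions and the normal CDF have unit cost.*
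3. *If both $Q$ and $P$ factorise over the coordinates, a single block gives redundancy $O_\varepsilon(n^{1/2+\varepsilon}\log(n\Lambda))$.*

*Proof.* See Appendix B. ∎

## 4 The Square-Root Limit

We now show that every efficient algorithm must lose a power of $n$. We give the encoder more than marginal access. When $Q$ is a product of several factors, a *question* is any yes/no question about one factor, chosen adaptively. A call to the marginal oracle of the targets below can be answered by $O(n)$ questions.

**Theorem 2 (Lower bound on the redundancy).** *There is a constant $c>0$ with the following property. Let $T\ge n\ge2$, and let $P$ be uniform on $\{0,1\}^n$. There is a family of targets, all products over the same partition of the coordinates, such that every REC algorithm asking at most $T$ questions in expectation on each of them has*
$$\mathbb E|C|\ge\mathrm{KL}[Q\|P]+\Big\lfloor c\sqrt{n/\log T}\Big\rfloor$$
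*for some $Q$ in the family. The computation of both parties and the shared randomness are unrestricted.*

*Proof.* See Appendix C. ∎

The hard target has $m\asymp\sqrt{n/\log T}$ factors. Factor $i$ is uniform on a random set of density $2^{-k_i}$, where $k_i$ is also random. An encoder with few questions must find the parts of its sample in some order, without knowing the later parts. We show that a short code must then spend close to $k_i$ bits on part $i$. The output therefore reveals the numbers $k_i$, up to their order and a small error, and this information is pure overhead.

Each factor can also be read as a multimodal density on $[0,1]$. Thus, for general one-dimensional factors of large divergence, an overhead linear in the number of factors is inherent. Flamich et al. (2022) met such an overhead in practice and addressed it by tying the divergences of the factors.

**A matching algorithm:** Let $R(n,T)$ be the infimum of the worst-case redundancy over pairs $(Q,P)$ on $\{0,1\}^n$. The infimum is over REC algorithms that know $P$ completely and call the oracle of $Q$ at most $T$ times in expectation.

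**Theorem 3 (Trade-off between queries and redundancy).** *There are constants $c,c'>0$ such that, for all large $n$ and all $n^6\le T\le2^n$,*
$$\Big\lfloor c\sqrt{n/\log T}\Big\rfloor\le R(n,T)\le c'\sqrt{n/\log T}\;\log n .$$

*Proof.* See Appendix D. ∎

In particular, a polynomial budget $T\ge n^6$ gives redundancy $\widetilde\Theta(\sqrt n)$. Redundancy $O(\log n)$ requires $T=2^{\Omega(n/\log^2n)}$.

## 5 Related Work

**Fast REC by sampling:** A\* coding (Flamich et al., 2022) and greedy Poisson rejection sampling (Flamich, 2023) are fast for unimodal ratios on the line. For a fixed alphabet, one can also apply a general-purpose coder to chunks of $O(\log n)$ coordinates. This takes polynomial time, but pays an overhead on each of the $\Omega(n/\log n)$ chunks. We know of no earlier polynomial-time algorithm with redundancy $n^{1-\Omega(1)}$ for general dependent pairs.

**Error-correcting codes:** Sriramu et al. (2024) introduced channel simulation with the polar codes of Arıkan (2009), for i.i.d. symmetric binary-output channels. Ozyilkan et al. (2026) treat non-stationary binary outputs. Rowan et al. (2026) treat discrete inputs with continuous outputs, using bit-by-bit multilevel coding as we do. Zhao & Li (2026) reduce i.i.d. binary-input symmetric channels to binary symmetric ones. All of these works concern product channels.

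Algorithm 1 builds on Sriramu et al. (2024) and on the fact that large random kernels polarise at nearly the optimal rate (Fazeli et al., 2017; Guruswami et al., 2019; Wang & Duursma, 2019). Our setting requires arbitrary parameters that are hidden from the decoder. We handle this by letting the encoder announce the shape of the recursion.

**Pinning and speculation:** Our bound on the number of corrections is a form of the pinning lemma (Montanari, 2008; Raghavendra & Tan, 2012). The correction rule is that of speculative decoding (Leviathan et al., 2023). Anari et al. (2024; 2025) used products of conditional marginals as drafts in order to sample in few parallel rounds, and their work inspired both of our algorithms. The code for a round in Appendix D first sends a quantised likelihood ratio, as in Sriramu & Wagner (2024).

**Lower bounds:** The hardness result of Agustsson & Theis (2020) uses targets that are hard to sample. The exponential bound of Goc & Flamich (2024) applies to samplers that select among i.i.d. proposals. Our targets are easy to sample from their oracles, and Theorem 2 covers every code.

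Anari et al. (2024) bound parallel rounds using random linear codes of different rates. Linear codes can be learned by sequential queries, so we use unstructured sets and a different argument. The auxiliary tests in Appendix C adapt the bit-fixing idea of Unruh (2007) and Göös et al. (2017).

## 6 Conclusion

**Summary:** Access to conditional marginals is enough for exact REC in near-linear time, with redundancy $O(n^{3/4+\varepsilon})$ and arbitrary dependence in both distributions. With $T$ queries, the optimal worst-case redundancy is $\sqrt{n/\log T}$, up to a factor $\log n$.

**Further work:** The main open question is whether redundancy $n^{1/2+o(1)}$ is attainable in polynomial time. Theorem 2 is a statement about oracle access, so it leaves room for smaller redundancy on explicit families such as Gaussians. Our analysis also assumes exact oracles and real arithmetic, and the constant $\ell$ is large. We have run no experiments, and a practical codec would need smaller kernels and a treatment of approximate marginals.

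## A Proof of Lemma 1

**Notation:** Each call to Algorithm 1 is a *node*, and uses fresh randomness. The divergence of a node is $\sum_i(1-h(p_i))$, and we set $v=\min\{\eta,\tau\}$. Note that $\tau=1-2\eta$, and that a node with $b=1$ is raw.

**Overview:** Each node wastes $O(\log b)$ bits, so it suffices to count nodes. The following lemma supplies a potential that contracts at every split.

**Lemma 2.** *Let $0<\alpha\le1/10$, and let $\ell$ be large enough in terms of $\alpha$. If a split node has parameter $v$ and its children have parameters $v_1,\dots,v_\ell$, then*
$$\sum_j\mathbb E[v_j^\alpha]\le\tfrac12\,\ell^{1/2+5\alpha}v^\alpha .$$

*Proof.* Consider one group $G$, which is a uniformly random $\ell$-tuple of distinct positions. Let $U\sim Q_G$ be its bits, and let $W=AU$. Let $\bar\eta_j$ and $\bar\tau_j$ be the expectations of $\eta$ and $\tau$ at child $j$. Then $\bar\eta_j$ is the least error probability for predicting $W_j$ from $(G,A,W_{<j})$. By Jensen's inequality, $\mathbb E[v_j^\alpha]\le\min\{\bar\eta_j,\bar\tau_j\}^\alpha$.

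We use three facts.

(i) By Maclaurin's inequality, the expected product of $k$ nonnegative numbers sampled without replacement is at most the $k$th power of the population mean.

(ii) For fixed $d\ne0$, the vector $Ad$ is uniform on the nonzero vectors. Hence two distinct words agree in their first $j-1$ outputs with probability at most $2^{1-j}$. Similarly, each nontrivial combination of the rows $a_1,\dots,a_\ell$ of $A$ is uniform on the nonzero vectors.

(iii) For a function $f$ on $\mathbb F_2^\ell$, let $\hat f(\xi)=\sum_uf(u)(-1)^{\xi\cdot u}$. For $c,w\in\mathbb F_2^{j-1}$, let $\xi_c=a_j+\sum_{i<j}c_ia_i$ and
$$D_f(w)=\sum_{u:\,(Au)_{<j}=w}f(u)(-1)^{a_j\cdot u}=2^{1-j}\sum_c(-1)^{c\cdot w}\hat f(\xi_c).$$
Then $\bar\tau_j=\mathbb E\sum_w|D_{Q_G}(w)|$. By Cauchy–Schwarz and Parseval,
$$\sum_w|D_f(w)|\le\Big(\sum_c\hat f(\xi_c)^2\Big)^{1/2}\le\sum_c|\hat f(\xi_c)|. \tag{2}$$

**Case 1: $v=\eta<\ell^{-3}$.** Let $u^*$ be a most likely word under $Q_G$. Predict $W_j$ from a word that is consistent with $W_{<j}$ and closest to $u^*$ in Hamming distance. By (i), $U$ is at distance $k$ from $u^*$ with probability at most $(\ell\eta)^k$. There is no error if $k=0$. Otherwise an error requires one of at most $(\ell+1)^k$ other words to be consistent. By (ii),
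$$\bar\eta_j\le2^{1-j}\sum_{k\ge1}\big(\ell(\ell+1)\eta\big)^k\le2^{2-j}\ell(\ell+1)\eta .$$
Hence $\sum_j\bar\eta_j^\alpha=O_\alpha(\ell^{2\alpha})\,v^\alpha$.

**Case 2: $v=\tau<\ell^{-3}$.** The value $|\hat Q_G(\xi)|$ is the product of $|1-2p_i|$ over the support of $\xi$. By (2), (ii) and (i),
$$\bar\tau_j\le\frac{2^{j-1}}{2^\ell-1}\big((1+\tau)^\ell-1\big)\le2^{j-\ell+1}\ell\tau .$$
Hence $\sum_j\bar\tau_j^\alpha=O_\alpha(\ell^{\alpha})\,v^\alpha$.

**Case 3: $v\ge\ell^{-3}$.** Let $H=\frac1b\sum_ih(p_i)$ and $\Delta=\ell^{1/2+\alpha}$. Let $Z\ge0$ be the negative log-probability of the bit at a uniformly random position. It has mean $H\le1$, and $\mathbb E\,2^{Z/2}\le\sqrt2$. A second-order expansion therefore gives $\mathbb E\,2^{s(Z-H)}\le2^{c_0s^2}$ for $|s|\le1/4$, with an absolute constant $c_0$. By (i) and Chernoff's bound,
$$\Pr\big[\,|-\log Q_G(U)-\ell H|>\Delta\,\big]\le\delta:=2\exp(-c_1\ell^{2\alpha})$$
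for an absolute $c_1>0$.

Suppose $j\ge\ell H+2\Delta$. At most $2^{\ell H+\Delta}$ words have probability at least $2^{-\ell H-\Delta}$. Predicting from a consistent word among them gives $\bar\eta_j\le\delta+2^{1-\Delta}$, by (ii).

Suppose $j\le\ell H-2\Delta$. Let $f$ be the restriction of $Q_G$ to words of probability at most $2^{-\ell H+\Delta}$. The discarded mass has expectation at most $\delta$. By (ii) and Parseval, for each $G$,
$$\mathbb E_A\sum_c\hat f(\xi_c)^2\le2^j\sum_uf(u)^2\le2^{-\Delta}.$$
So (2) gives $\bar\tau_j\le\delta+2^{-\Delta/2}$.

At most $4\Delta+1$ indices remain. For large $\ell$, we conclude that
$$\sum_j\mathbb E[v_j^\alpha]\le4\Delta+1+\ell\big(\delta+2^{1-\Delta/2}\big)^\alpha\le5\Delta\le5\ell^{1/2+4\alpha}v^\alpha .$$
In all three cases the claim follows for large $\ell$. ∎

**Proof of Lemma 1.** Raw and free nodes are exact by construction. At a split node, the bits $(W^g_j)_g$ are independent given the earlier children. Exactness follows by induction.

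A raw node exceeds its divergence by $\sum_ih(p_i)\le b\,h(\eta)\le\log b+2$ bits, apart from its announcement. A free node makes $b\tau/2\le1/2$ flips in expectation, so it sends $O(\log 2b)$ bits. At a split node, the expected divergences of the children sum to the divergence of the parent, by the chain rule. Thus the redundancy is $O(\log 2b)$ times the expected number of nodes.

Give a node of size $b'$ the potential $\Phi=(b')^{1/2+5\alpha}v^\alpha$. A split node has $v>1/b'$, and hence $\Phi\ge1$. By Lemma 2, the expected total potential at least halves from each depth to the next. So there are at most $2b^{1/2+5\alpha}$ split nodes in expectation, and each has $\ell$ children. Take $\alpha=\min\{\varepsilon,1\}/10$, which also absorbs the logarithm.

Each depth of the recursion costs $O_\ell(b)$ steps. Padding leaves the divergence unchanged and multiplies $b$ by at most $\ell$. ∎

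## B Proof of Theorem 1 and Corollary 1

**Exactness:** Fix $\pi$ and $s$. The drafts of a block are independent given the earlier blocks. So, given the final values before position $t$, the draft $X_{\pi_t}$ still has density $g$. Keeping it contributes the subdensity $\min\{f,g\}$. A correction selects cell $c$ with probability
$$m_c=\int_{I_c}(f-g)_+,$$
and then samples from $(f-g)_+$ restricted to that cell. It therefore contributes $(f-g)_+$. The two contributions sum to $f$.

Hence $Y\sim Q$ for every $(\pi,s)$. In particular, $Y$ is independent of $(\pi,s)$.

**Cost of the drafts:** Cell $c$ owns at least one label, and at least $(2^L-N)P^i_k(I_c)$ labels. Since $N2^{-L}\le1/(2n)$, data processing shows that the divergence of a label from the uniform law is at most $\mathrm{KL}[Q^i_k\|P^i_k]+1/n$. Apply Lemma 1 to each of the $L$ bit positions and use the chain rule. The draft of a block then costs at most
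$$\sum_{i\in\text{block}}\big(\mathrm{KL}[Q^i_k\|P^i_k]+1/n\big)+O(Lb^{1/2+\varepsilon})$$
bits in expectation.

Define $d_k=\mathbb E\,\mathrm{KL}[Q_k^{\pi_{k+1}}\|P_k^{\pi_{k+1}}]\ge0$. The chain rule gives $\sum_{k=0}^{n-1}d_k=\mathrm{KL}[Q\|P]$. Because $\pi$ is uniform, replacing $\pi_{k+1}$ by any $\pi_t$ with $t>k$ leaves $d_k$ unchanged. Each $k$ is the start of a block with probability exactly $1/b$, and a block has at most $b$ coordinates. So all drafts together cost at most
$$\sum_k\frac1b\cdot b\,d_k+1+O\big(Lnb^{-1/2+\varepsilon}\big)=\mathrm{KL}[Q\|P]+O(Ln^{3/4+\varepsilon}). \tag{3}$$

**Number of corrections:** For $0\le j<n$, let $\mu_j=Q_j^{\pi_n}$, and let $a_j=\mathbb E\,\mathrm{KL}[\mu_j\|\mathrm{Unif}]$. A density $f$ on $[0,1]$ satisfies $\sup f\le1+V(f)$, so $0\le a_j\le\log\Lambda$. The sequence $(\mu_j)$ is a martingale. Hence
$$\mathbb E\,\mathrm{KL}[\mu_j\|\mu_k]=a_j-a_k\qquad(k\le j),$$
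and $a_j$ is nondecreasing.

Fix $s$, and let $k(t)$ be the start of the block containing position $t$. The tuples $(\pi_1,\dots,\pi_{t-1},\pi_t)$ and $(\pi_1,\dots,\pi_{t-1},\pi_n)$ have the same law. Therefore
$$\sum_{t>s}\mathbb E\,\mathrm{KL}\big[Q^{\pi_t}_{t-1}\big\|Q^{\pi_t}_{k(t)}\big]=\sum_{t>s}\big(a_{t-1}-a_{k(t)}\big)\le b\log\Lambda . \tag{4}$$

A correction occurs with probability equal to the total variation distance between $f$ and $g$. Averaging a density $f'$ over the cells moves it by at most $V(f')/N$ in this distance, which is at most $1/n$ in expectation. By the triangle inequality, Pinsker's inequality, Cauchy–Schwarz and (4), the expected number of corrections is at most
$$b+1+\sqrt{nb\log\Lambda}. \tag{5}$$
Here the term $b$ covers the first $s$ coordinates.

**Cost of a correction:** At a given position, let $M$ be the index of the accepted point, with $M=0$ if there is no correction. Given cell $c$, this index is geometric with mean $\sup_{I_c}f/(Nm_c)$. Hence
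$$\mathbb E M\le\mathbb E\sum_c\frac{\sup_{I_c}f}{N}\le1+\frac{\mathbb E\,V(f)}N\le2 . \tag{6}$$
The Elias gamma code for $M\ge1$ uses at most $2\log M+1\le2\log n+2M/n+1$ bits. The position and the cell take $O(L)$ bits, and one bit ends the list of corrections in each block. By (5) and (6), corrections cost $O(Ln^{3/4}\sqrt{\log(2\Lambda)})$ bits in total. Together with (3) and $L=O(\log(n\Lambda))$, this proves the codelength bound.

**Runtime:** The owner of a label is found by bisection with $O(L)$ calls to the oracle of $P$. Two further calls to the oracle of $Q$ evaluate the CDF of the label. So the probabilities passed to Algorithm 1 cost $O(L^2)$ steps per coordinate, and Algorithm 1 itself costs $O(L\log n)$ steps per coordinate.

To draw from $(f-g)_+$, sample from $f$ and accept with probability $(1-g/f)_+$. The acceptance probability equals the probability that the draw is needed, so this takes at most one trial per position in expectation. By (6), the scan takes at most two. The total is $O(nL^2)$. ∎

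**Proof of Corollary 1.** For part 1, take $\Lambda=2q+1$. Each operation in Definition 2 costs $O(q)$ steps given the probability vector.

For part 2, substitute $x=\tan(\pi(u-1/2))$ in every coordinate. A conditional law $\mathcal N(m,\sigma^2)$ with density $\varphi$ acquires the density $\pi(1+x^2)\varphi(x)$ as a function of $u$. Its critical points solve a cubic, so it has at most four monotone pieces, and its supremum on an interval is computable. Its variation is $O((1+m^2+\sigma^2)/\sigma)$. Moreover $\|\Sigma^{-1}\|^{-1}\le\sigma^2\le\|\Sigma\|$ and $\mathbb E\,m^2\le\|\mu\|_\infty^2+\|\Sigma\|$. So $\Lambda$ is polynomial in $n$. The conditional parameters are computed by linear algebra.

For part 3, take $b=n$ and $s=0$. Conditioning has no effect on either distribution, so the divergences in the draft sum to $\mathrm{KL}[Q\|P]$, and the left side of (4) vanishes. There is at most one correction in expectation. ∎

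## C Proof of Theorem 2

**Overview:** We first define the time at which the encoder finds each part of its sample. We then show that, in this order, the conditional information content of part $i$ is close to $k_i$. Finally, we bound the redundancy below by the information that the output carries about $k=(k_1,\dots,k_m)$.

**The targets:** Let
$$\lambda=4+4\lceil\log(1+2T)\rceil,\qquad m=\Big\lfloor\sqrt{n/(2^{11}\lambda)}\Big\rfloor,\qquad a=2^{11}m\lambda,$$
so that $ma\le n$. If $m=0$, take $Q=P$. Otherwise, draw $k_1,\dots,k_m$ independently and uniformly from $\{a/4+1,\dots,3a/4\}$. Let $B_i\subset\{0,1\}^a$ contain each word independently with probability $\rho_i=2^{-k_i}$.

Factor $i$ of $Q$ is uniform on $B_i$, or on $\{0,1\}^a$ if $B_i$ is empty. The remaining $n-ma$ coordinates are uniform. Let $Y=(Y_1,\dots,Y_m)$ be the output on the first $ma$ coordinates. We show that the redundancy, averaged over $Q$, is at least $m$. Since $\lambda=O(\log T)$, this proves the theorem.

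Let $\mathcal G$ be the event that $|B_i|\ge2^{a-k_i-1}$ for all $i$. Chebyshev's inequality gives $\Pr[\mathcal G^c\mid k]\le4m2^{-a/4}$. Since $a/4\ge2^{11}\log n$, we have $8m2^{-a/4}\le1/n$. On $\mathcal G$, exactness forces $Y_i\in B_i$ for all $i$. With $\kappa=\mathbb E\sum_ik_i$, we also have
$$\mathbb E\,\mathrm{KL}[Q\|P]\le\kappa+m+1. \tag{7}$$

**Finding points:** For the analysis only, we add membership tests to the encoder's questions. The *history* consists of $k$, $S$, the encoder's private randomness, and all answers and test results so far.

After a question about factor $i$, repeat the following for as long as possible. Take the first untested word whose probability of lying in $B_i$, given the history, exceeds $4\rho_i$, and reveal whether it does. A question together with its tests is a *phase*. A word that tests positive is *found*.

Every observation concerns one factor, so the sets $B_i$ remain independent given the history. Thus each phase finds words of only one factor. Moreover, between phases,
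$$\text{every untested word of factor } i \text{ lies in } B_i \text{ with probability at most } 4\rho_i. \tag{8}$$

**Lemma 3.** *The expected number of found words is at most $2T$.*

*Proof.* Condition on $k$ and on all the randomness of the algorithm. The probability of a complete sequence of observations is the product of their conditional probabilities. It is also at most the product of the prior probabilities of the test results, because distinct words are independent a priori. Hence
$$\sum_{\text{tests}}\log\frac{\text{conditional probability of the result}}{\text{prior probability of the result}}\le\sum_{\text{questions}}\log\frac1{\text{conditional probability of the answer}} .$$
The right side has expectation at most $T$, since the answers are binary. A test that is positive with conditional probability $\mu>4\rho_i$ contributes to the left side, in expectation,
$$\mathrm{KL}[\mathrm{Ber}(\mu)\|\mathrm{Ber}(\rho_i)]\ge\mu\log(\mu/\rho_i)-\mu\log e\ge\mu/2 .$$
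Summing over the tests proves the claim. ∎

The output is determined by the final history. By (8), the probability that $Y_i$ lies in $B_i$ but has not been found is at most $4\cdot2^{-a/4}$. Hence the event $\mathcal E$ that all $Y_i$ are found has probability at least $1-1/n$.

On $\mathcal E$, let $\pi$ order the factors by the phase in which $Y_i$ was found. Off $\mathcal E$, let $\pi$ be the identity. Let $p$ be the law of $Y$ given $S$ alone, averaged over the target and the private randomness. Define
$$h_i=-\log p\big(Y_i\mid Y_j:\ j\text{ precedes }i\text{ in }\pi\big).$$
Here the conditional probabilities of $p$ are fixed functions, evaluated at the realised values, and we do not condition on $\pi$. So $h_i\ge0$ is a function of $(S,Y,\pi)$, and $\sum_ih_i=-\log p(Y)$ for every $\pi$.

**Lemma 4.** $\ \mathbb E\sum_i(k_i-h_i)_+\le m\lambda+1$.

*Proof.* For a found word $x$, let $\phi(x)$ be the number of its phase, and let $\nu(x)$ be its rank among all found words. A *chain* is a sequence of found words from distinct factors with increasing phases. When a word $x$ of factor $i$ extends a chain $z$, give the extension the weight
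$$\frac1{\nu(x)^2}+\frac{2^{k_i}\,p(x\mid z)}{\phi(x)^2}.$$
If $z$ has probability zero under $p$, take $p(\cdot\mid z)$ to be uniform.

Condition on the history up to the end of the phase of the last word of $z$. Summed over all extensions, the first terms total at most $\sum_jj^{-2}$. Now consider any later phase. Its factor $i$ is determined when it begins, and the words that it finds are then untested members of $B_i$. By (8), the sum of $2^{k_i}p(x\mid z)$ over these words has conditional expectation at most $4$. So the extensions of $z$ have expected total weight at most $5\sum_jj^{-2}<9$.

Let $\mathcal W$ be the sum, over all chains of length $m$, of the product of their $m$ weights. By induction on the length, $\mathbb E\,\mathcal W\le9^m$.

Let $N_f$ and $N_q$ be the numbers of found words and of questions. On $\mathcal E$, the words $Y_i$ in the order $\pi$ form a chain. The weight of $Y_i$ in this chain is at least $2^{(k_i-h_i)_+}/(N_fN_q)^2$. Hence, on $\mathcal E$,
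$$\sum_i(k_i-h_i)_+\le\log(1+\mathcal W)+2m\log(1+N_f)+2m\log(1+N_q).$$
By Jensen's inequality and Lemma 3, the right side has expectation at most $4m+4m\log(1+2T)\le m\lambda$. Off $\mathcal E$ the sum is at most $n$, which contributes at most $1$. ∎

**The output reveals $k$:** Put $r=H(Y\mid S)-\kappa$. Since the code is prefix-free, $\mathbb E|C|\ge\kappa+r$.

For each $y$, we have
$$\Pr[Y=y,\ \mathcal G\mid S,k]\le\Pr\Big[y\in\prod_iB_i\,\Big|\,k\Big]=2^{-\sum_ik_i}.$$
With $\gamma=\Pr[\mathcal G\mid k]\ge1-1/n$, this gives
$$H(Y\mid S,k)\ge\mathbb E\Big[\gamma\Big(\sum_ik_i+\log\gamma\Big)\Big]\ge\kappa-2 .$$
Therefore
$$I(Y;k\mid S)\le r+2. \tag{9}$$

On the other hand, $\mathbb E\sum_i(h_i-k_i)=r$. Lemma 4 then gives
$$\mathbb E\sum_i|k_i-h_i|\le r+2m\lambda+2 .$$
An integer random variable $D$ satisfies $H(D)\le\log(2e(1+\mathbb E|D|))$, by comparison with a sign and a geometric variable. Apply this to each $k_i-\lfloor h_i\rfloor$ and use concavity:
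$$H(k\mid S,Y,\pi)\le m\log\Big(2e\Big(2+2\lambda+\frac{r+2}m\Big)\Big).$$
Also $H(k\mid S)=m\log(a/2)$ and $H(\pi)\le m\log m$. Combining these bounds with (9),
$$r+2\ge m\log\frac{a}{4em\,\big(2+2\lambda+(r+2)/m\big)} .$$

Suppose that $r+2\le5m$. Since $\lambda\ge7$, the right side is then at least $m\log(2^{11}/(12e))>5m$, a contradiction. So $r>5m-2$. By (7), the average redundancy exceeds $4m-3\ge m$. ∎

## D Proof of Theorem 3

**Lower bound:** For the targets of Appendix C, a conditional marginal is a ratio of two counts within one factor. Each count has at most $a+1$ bits. So $T$ oracle calls are simulated by $O(nT)$ questions. Theorem 2 applies, and $\log(nT)=O(\log T)$.

**The algorithm:** Fix an integer $2\le w\le n$, and let $b=\lceil\sqrt{nw}\rceil$. Replace $P$ by its average with the uniform law, which increases the divergence by at most one bit. Visit the coordinates in a shared uniform order $\pi$, in rounds.

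Suppose that a round begins after position $\sigma$. For a word $y$ giving values to the next few positions, define three probabilities:

- $\nu(y)$, its probability under $Q$ given the values already sent;
- $p(y)\ge2^{-n-1}$, the same probability under $P$;
- $G(y)$, its probability under the product of the smoothed marginals $(1-1/n)Q^i_\sigma+(1/n)\,\mathrm{Unif}$.

The round stops as soon as $\nu(y)>2^wG(y)$, or $y$ has length $b$, or the coordinates run out. The stopped words of positive probability form a prefix-free set on which $\nu$ sums to one. Each smoothed probability is at least $1/(2n)$, so stopped words satisfy
$$\nu(y)\le2^{w+1}n\,G(y). \tag{10}$$

The *type* of a stopped word is the pair $(j,u)$, where $j$ is its length and $u=\max\{0,\lceil\log(\nu(y)/p(y))\rceil\}$. There are at most $n(n+2)$ types.

The encoder privately samples a stopped word and sends its type $\theta=(j,u)$. It then scans shared candidates $y\sim p$ of length $j$, each with a private uniform variable $U$. It accepts the first candidate that is a stopped word of type $\theta$ and satisfies $U\le\nu(y)/(2^up(y))$. It sends the index of this candidate in the Elias delta code.

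A candidate is accepted with probability $2^{-u}\nu(\theta)$, and the accepted word has law $\nu(\cdot\mid\theta)$. So the round outputs a stopped word with law $\nu$. Since rounds end at stopping times, $Y\sim Q$ for every $\pi$.

**Queries:** By (10), a candidate with $U>2^{w+1}nG(y)/(2^up(y))$ can be rejected without further oracle calls. A candidate passes this filter with probability at most $2^{w+1-u}n$. By Wald's identity, at most $2^{w+1}n/\nu(\theta)$ candidates pass in expectation, given $\theta$. Averaging over $\theta$ gives $O(2^wn^3)$.

Each passing candidate needs at most $n$ calls, as do the computation of $G$ and the private sample. There are at most $n$ rounds. The expected number of calls is therefore $O(2^wn^5)$.

**Cost of a round:** Given $\theta$, the logarithm of the index has expectation at most $u+\log(1/\nu(\theta))$. Including the type and the overhead of the delta code, a round costs $\mathbb E\,u+O(\log n)$ bits. Since $p$ sums to at most one over the stopped words,
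$$\mathbb E\,\big(\log(p/\nu)\big)_+\le\mathbb E\,[p/\nu]\le1 .$$
Hence $\mathbb E\,u\le\mathbb E\log(\nu/p)+2$. Over all rounds, the terms $\log(\nu/p)$ sum to $\log(Q(Y)/P(Y))$. So the redundancy is $O(\log n)$ times the expected number of rounds.

**Number of rounds:** Let $\sigma(t)$ be the start of the round containing position $t$. It is determined by the first $t-1$ coordinates visited and their values. Let $\mu_j=Q_j^{\pi_n}$, as in Appendix B. Smoothing adds at most $2/n$ to each divergence, and we may again replace $\pi_t$ by $\pi_n$. This gives
$$\mathbb E\sum_{\text{rounds}}\log\frac{\nu}{G}\le2+\sum_{t=1}^n\mathbb E\,\mathrm{KL}[\mu_{t-1}\|\mu_{\sigma(t)}]. \tag{11}$$

Consider a round that starts at $\sigma$ and ends at $\sigma'$, and put $\sigma''=\min\{\sigma',n-1\}$. These are stopping times for the martingale $(\mu_j)$. For each $0\le j<b$, convexity and optional stopping give
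$$\mathbb E\big[\mathbf 1\{\sigma+j<\sigma'\}\,\mathrm{KL}[\mu_{\sigma+j}\|\mu_\sigma]\big]\le\mathbb E\,\mathrm{KL}[\mu_{\sigma''}\|\mu_\sigma]=\mathbb E\big[H(\mu_\sigma)-H(\mu_{\sigma''})\big].$$
Summed over the rounds, the last expression telescopes to at most one. So the right side of (11) is at most $b+2$.

Let $N_1$ count the rounds that end with $\log(\nu/G)>w$, and let $N_0\le n/b+1$ count the others. In each round, the negative part of $\log(\nu/G)$ has conditional expectation at most one, by the argument used above for $p$. Therefore
$$w\,\mathbb EN_1-\mathbb E[N_0+N_1]\le b+2 .$$
It follows that $\mathbb E[N_0+N_1]=O(n/b+b/w)=O(\sqrt{n/w})$, and the redundancy is $O(\sqrt{n/w}\,\log n)$.

Finally, choose the largest $w$ for which the $O(2^wn^5)$ bound on the calls is at most $T$. For $n^6\le T\le2^n$ and large $n$, this gives $(\log T)/7\le w\le n$, which proves the upper bound. ∎
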